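# A maximum principle proof of the asymptotics of O(3)-symmetric steady Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Ma–Mahmoudian–Šešum asymptotics for four-dimensional noncollapsed steady Ricci solitons with O(3) symmetry. It rests on one pointwise estimate for the third derivative of the squared orbit radius, proved by the maximum principle. The asymptotics then follow by integrating ordinary differential equations. We use neither Brendle's barriers nor spectral theory, and we do not need the curvature decay hypothesis.

## 1. Introduction

Let $(M^4,g,f)$ be a complete connected steady gradient Ricci soliton, with $\mathrm{Ric}=\nabla^2f$ and $R+|\nabla f|^2=1$. We make the standing assumptions of [MMS]:

* **(H1)** $\sec\ge0$, $\mathrm{Ric}>0$, and the associated Ricci flow is $\kappa$-noncollapsed on all scales.
* **(H2)** $\mathrm O(3)\subset\mathrm{Isom}(M,g)$, and $f$ has a critical point $o$.
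* **(H3)** The tangent flow at infinity (equivalently, Perelman's asymptotic shrinker) is $S^2\times\mathbb R^2$.

As explained in [MMS, §1], (H3) only excludes the four-dimensional Bryant soliton. The level sets $\Sigma_s=\{f=s\}$ are rotationally symmetric three-spheres. Their two poles are called *tips*.

**Theorem.** *Assume (H1)–(H3). There is an integral curve $q(s)\in\Sigma_s$ of $\nabla f/|\nabla f|^2$ with the following properties as $s\to\infty$. Let $F(z,s)$ be the radius of the sphere of symmetry in $\Sigma_s$ at signed distance $z$ from $q(s)$.*

*(i) For each $L$, uniformly for $|z|\le L\sqrt s$,*
$$F(z,s)=\sqrt{2s}-\frac{z^2-2s}{4\sqrt2\,\sqrt s\,\log s}+o\Big(\frac{\sqrt s}{\log s}\Big).$$

*(ii) Fix $\theta\in(0,\frac12)$ and $L\ge20$. If $s\ge s(\theta,L)$, $|z|\ge L\sqrt s$ and $F(z,s)\ge\theta\sqrt{2s}$, then*
$$2s-\frac{L^2+3}{L^2-2}\,\frac{z^2}{2\log s}\le F(z,s)^2\le 2s-\frac{L^2-3}{L^2}\,\frac{z^2}{2\log s}.$$

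*(iii) The distance in $\Sigma_s$ from $q(s)$ to each tip is $(2+o(1))\sqrt{s\log s}$. The scalar curvature at each tip is $(1+o(1))\frac{\log s}{s}$. Rescaled at either tip, the level sets converge to the Bryant soliton.*

The arXiv version of [MMS] prints the remainder in (i) as $o(s^{-1/2}/\log s)$. This is a misprint. The remainder proved in [MMS, §5.1] is the one above, and the remark at the end of §5 shows that the printed one cannot hold.

### Previous work

Ma, Mahmoudian and Šešum [MMS] proved the theorem under the extra hypothesis $R=O(d(o,\cdot)^{-\eta})$ for some $\eta\in(\frac13,1)$, with a constant $C(\theta)$ in place of $3$. This hypothesis is now known to be automatic. See Deng [D], Han–Hebbar–Šešum [HHS] (with reflection symmetry), Fang [F] (with positive curvature operator) and Xiao [X] (in all dimensions $n\ge4$). Deng and Fang go on to classify the solitons. Bamler and Lai [BL] develop expansions for cylindrical Ricci flows without symmetry.

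To our knowledge, the existing proofs of the theorem follow the scheme of Angenent–Brendle–Daskalopoulos–Šešum [ABDS]. One chooses a base point by neck stability, localizes with Brendle's barriers [Bre], expands in Hermite polynomials and applies the Merle–Zaag lemma. One then excludes the unstable modes, analyzes the neutral mode, and uses barriers again in the intermediate region.

### What is new

We replace this scheme by the estimate
$$F\,\big|(F^2)_{zzz}\big|\le C\,(F_z^2-FF_{zz})^{5/2}+CF^{-2}\qquad(s\ge1,\ F\ge1),\tag{1}$$
proved in §3. It says that $F^2$ is nearly a quadratic polynomial in $z$. At the maximum of $F$, it reduces the evolution of $(F^2)_{zz}$ to a Riccati equation, which produces the logarithm (§4). Integrated along a single level set, it gives the central region, the intermediate region and the scale of the tips together (§5).

We quote two general results of Chan–Ma–Zhang, both also used in [MMS]. They are stated in [CMZ] under a Nash entropy bound, which here is equivalent to $\kappa$-noncollapsing [MZ, Theorem 1.13].

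* **(A) Perelman's derivative estimates** [CMZ, Corollary A.9]. Under (H1), $|\nabla^j\mathrm{Rm}|\le C_jR^{1+j/2}$ for all $j\ge0$.
* **(B) Dimension reduction** [CMZ, Theorems 1.2–1.3]. Under (H1) and (H3), if $x_i\to\infty$, then a subsequence of $(M,R(x_i)g,x_i)$ converges smoothly to $N^3\times\mathbb R$, where $N$ is a round cylinder $S^2\times\mathbb R$ or a Bryant soliton.

Neither gives a rate in $s$. We use (B) once, in the last step, to identify the limit at a tip. Parts (i) and (ii) and the distance estimate use only (A).

Several ideas come from earlier work. Lemma 2 is the level-set formulation of [MMS], and we reprove it. The function $F^2$ and its second derivative are studied in [ABDS] and [BDS]. The quantity $\alpha$ below appears in [D] and [F], and [F] derives its differential equation from a Hermite expansion. The proof of (1) is in the spirit of the gradient estimate of Huisken–Sinestrari [HS]. Step 2 in §4 is an elementary relative of the exclusion of wings in [CHH] and of the two-point comparison in [X].

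Constants $c,C>0$ depend only on the soliton. The theorem is unaffected by adding a constant to $f$, so we take $f(o)=0$.

## 2. The level sets

The function $f$ is strictly convex and has a minimum, so it is proper. Every isometry fixes $o$, the unique maximum point of $R$. It therefore preserves $f$, which is determined by its Hessian and its 1-jet at $o$. The faithful representation of $\mathrm{SO}(3)$ on $T_oM$ must be $\mathbb R^3\oplus\mathbb R$. The flow of
$$\partial_s:=\nabla f/|\nabla f|^2$$
identifies all the levels $\Sigma_s$, $s>0$, equivariantly. So they are rotationally symmetric three-spheres, and off the axis $g=h+F^2g_{S^2}$, where $h$ is a metric on the two-dimensional orbit space.

Let $\partial_z$ be the unit vector field along the meridians of the levels, and let $n=\nabla f/|\nabla f|$. **Throughout, $\partial_s$ is the derivative along flow lines, not the derivative at fixed $z$.**

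The induced metric $\bar g$ and the second fundamental form of the levels satisfy
$$\tfrac12\partial_s\bar g=|\nabla f|^{-2}\,\mathrm{Ric},\qquad \mathrm{II}=|\nabla f|^{-1}\,\mathrm{Ric}>0 .$$
Thus $\partial_sF>0$. The levels have positive curvature, so $F_{zz}<0$ and $|F_z|\le1$. Also $\partial_sR=-2\mathrm{Ric}(n,n)<0$. From now on $s\ge1$, so that $|\nabla f|\ge c$. By (A),
$$\mathrm{Ric}(n,n)\le CR^{3/2}.\tag{2}$$

Let $e_1,e_2$ be orthonormal and tangent to the orbits. We may take them parallel in the directions normal to the orbits. Along a meridian, the pair $(\partial_z,n)$ rotates at the rate $\gamma=\mathrm{II}(\partial_z,\partial_z)\le CR$. The sectional curvature tangent to the orbits, and the mixed curvatures, are given by
$$k=\frac{1-|\nabla F|^2}{F^2},\qquad S=-\frac{\nabla_h^2F}{F}.$$
Writing $\sigma=S(\partial_z,\partial_z)$, we have
$$R=2k+4\sigma+2\mathrm{Ric}(n,n),\qquad 0\le-\frac{F_{zz}}F-\sigma\le CR^2 ,\tag{3}$$
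the second relation by the Gauss equation.

**Lemma 1.** $RF^2\le C$.

*Proof.* Suppose first that $\mathrm{Ric}(n,n)\le R/8$ at $x$. By (3), either $k\ge R/8$, which gives $RF^2\le8$, or $\sigma\ge R/8$. In the second case put $\lambda=cR(x)^{-1/2}$ with $c$ small. We may assume $F(x)>2\lambda$. On a meridian arc of length $\lambda$ starting at $x$ we have $F\ge F(x)/2$, and $\sigma\ge R(x)/16$ by (A). Hence
$$2\ge\int-F_{zz}\,dz\ge F(x)R(x)\lambda/32,$$
which is the required bound.

Otherwise, follow the flow line from $x$ as long as $\mathrm{Ric}(n,n)>R/8$. Along it $R\ge c$ by (2), while $\partial_sR<-R/4$. So we reach a point $x'$ with $\mathrm{Ric}(n,n)=R/8$ and $R(x')\ge c$. By the first case, $R(x)F(x)^2\le F(x')^2\le C$. ∎

Let $\Omega=\{s\ge1,\ F\ge1\}$. We write $\mathcal O(F^{-m})$ for a function $\phi$ on $\Omega$ with $|\partial_z^j\phi|\le C_jF^{-m-j}$ for all $j\ge0$. Put
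$$u=\tfrac12F^2,\qquad v=F_z,\qquad Q=-FF_{zz}>0,\qquad w=Q+v^2,\qquad T=Fu_{zzz}.$$
Then $u_z=Fv$ and $u_{zz}=v^2-Q=2v^2-w$, and
$$Fv_z=-Q,\qquad FQ_z=-T-2vQ,\qquad Fw_z=-T-4vQ.\tag{4}$$
The flow stretches meridians at the rate $a=\gamma/|\nabla f|>0$. Hence $\partial_z\partial_s-\partial_s\partial_z=a\,\partial_z$.

**Lemma 2.** *The functions $v,Q,w,T$ are $\mathcal O(1)$, and*
$$\partial_su+u_{zz}=1+\mathcal O(F^{-2}),\qquad a=2QF^{-2}+\mathcal O(F^{-4}).\tag{5}$$
*Moreover $F^2\le Cs$, and the meridians of $\Sigma_s$ have length at most $Cs$.*

*Proof.* Say that a tensor $A$ has order $m$ if $|\nabla^jA|\le C_jF^{-m-j}$ on $\Omega$ for all $j$. By (A) and Lemma 1, $\mathrm{Rm}$ has order 2. Hence $\nabla f$ and $|\nabla f|^{-1}$ have order 0. The components of a tensor of order $m$ in the frame $(e_1,e_2,\partial_z,n)$ are $\mathcal O(F^{-m})$. This follows by induction on the number of derivatives, because the rotation rate $\gamma$ is itself a component of a tensor of order 2.

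The Ricci identity, together with the soliton identities $2\mathrm{Ric}(\nabla f)=-\nabla R$ and $\nabla_{\nabla f}\mathrm{Ric}=-\Delta\mathrm{Ric}+\mathrm{Rm}*\mathrm{Rm}$, gives
$$\begin{aligned}\mathrm{Rm}(X,\nabla f,\nabla f,X)&=(\nabla_X\mathrm{Ric})(\nabla f,X)-(\nabla_{\nabla f}\mathrm{Ric})(X,X)\\&=\big(\Delta\mathrm{Ric}-\tfrac12\nabla^2R+\mathrm{Rm}*\mathrm{Rm}\big)(X,X).\end{aligned}$$
So $\mathrm{Rm}(\cdot,n,n,\cdot)$ has order 4. Let $X$ be $e_1$ or $\partial_z$. Using $|\nabla f|^{-2}=1+R|\nabla f|^{-2}$ and then the Gauss equation, we get
$$\tfrac12(\partial_s\bar g)(X,X)=\mathrm{Ric}(X,X)+\mathcal O(F^{-4})=\mathrm{Ric}_{\bar g}(X,X)+\mathcal O(F^{-4}).$$

For $X=\partial_z$ this is the formula for $a$. It also shows that $F_{zz}/F=\mathcal O(F^{-2})$. Since $|F_z|\le1$, induction gives $|\partial_z^jF|\le C_jF^{1-j}$, which proves the first assertion. For $X=e_1$ it reads $\partial_sF/F=(1-v^2+Q)F^{-2}+\mathcal O(F^{-4})$, which is the equation for $u$. In particular $\partial_su\le C$ on $\Omega$, so $F^2\le Cs$.

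The fixed set of $\mathrm{SO}(2)$ is a totally geodesic surface of nonnegative curvature. In it, two opposite meridians of $\Sigma_s$ bound a disc and have geodesic curvature $\gamma$. Gauss–Bonnet gives $\int\gamma\,dz\le\pi$ on a meridian. So the meridian length has derivative $\int a\,dz\le C$. ∎

On each meridian, $F$ has a unique maximum point, the *equator*. It is nondegenerate, so it depends smoothly on $s$. Define
$$r(s)=F,\qquad \alpha(s)=Q=w=-u_{zz}\qquad\text{at the equator.}$$
The function $r$ is increasing. Let $\zeta$ denote signed distance from the equator in $\Sigma_s$. Note that $F\ge r/2$ where $|\zeta|\le r/2$.

**Lemma 3.** *As $s\to\infty$, we have $r\to\infty$ and $\liminf\alpha=0$.*

*Proof.* All time slices of the flow are isometric to $(M,g)$. So (H3) gives points $x_i$, which we may take off the axis, such that $R(x_i)\to0$ and $(M,R(x_i)g,x_i)\to S^2\times\mathbb R^2$ smoothly. In particular $f(x_i)\to\infty$. We compute at $x_i$.

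Each eigenvalue of $S$ occurs twice in the curvature operator, which has rank one in the limit. So $S=o(R)$, and $k=(\frac12+o(1))R$ by (2) and (3). The limit has parallel curvature, so
$$2(S-k)\frac{\nabla F}F=\nabla k=o(R^{3/2}).$$
By Lemma 1, $|\nabla F|=o(FR^{1/2})\to0$. Hence $F^2=(1-|\nabla F|^2)/k\to\infty$, and so $r\to\infty$. By (3) and Lemma 1, also $w(x_i)\to0$.

On any high level, $|Q_z|\le C/r$ for $|\zeta|\le r/2$. So $Q\ge\alpha/2$ for $|\zeta|\le c\alpha r$. By (4) and concavity, $|v|\ge c\alpha^2$ on the rest of the meridian. Thus $w\ge c\alpha^4$ on the whole level, and $\alpha(f(x_i))\to0$. ∎

## 3. The third-derivative estimate

Let
$$\mathcal L=\partial_s+\partial_z^2-2vF^{-1}\partial_z.$$
Since $(v/F)_z=-w/F^2$, the formula for $a$ gives the commutation rule
$$\mathcal L(\phi_z)=(\mathcal L\phi)_z-\big[2(Q+w)F^{-2}+\mathcal O(F^{-4})\big]\phi_z .$$
Write $\equiv$ for equality up to $\mathcal O(F^{-2})$. Then
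$$\begin{aligned}
\mathcal Lu&\equiv1-2v^2,&\qquad F\,\mathcal LF&\equiv1-3v^2,\\
F\,\mathcal Lu_z&\equiv-2v^3,& F^2\mathcal Lv&\equiv-v(1-Q-w),\\
F^2\mathcal Lu_{zz}&\equiv4Qw,& F^2\mathcal Lw&\equiv-4v^2(1-w),\\
F^3\mathcal Lu_{zzz}&\equiv-2(Q+w)(3T+8vQ).
\end{aligned}\tag{6}$$
The first entry is (5). The rest of the left column follows by applying the commutation rule and (4) three times. The right column follows, in order, from $\mathcal Lu=F\mathcal LF+v^2$, from the commutation rule, and from $\mathcal Lw=4v\mathcal Lv+4v_z^2-\mathcal Lu_{zz}$.

The following proposition is estimate (1). Its proof is driven by the constant term in $F\mathcal LF$.

**Proposition 4.** *On $\Omega$ we have $|T|\le C(w^{5/2}+F^{-2})$.*

*Proof.* For $\delta\in(0,1]$ put
$$W=w+F^{-4/5}+\delta\log s,\qquad y=FW_z/W .$$
The last term of $W$ serves only to make a maximum exist. In this proof all constants and thresholds are independent of $\delta$, and $o(1)$ denotes a quantity that tends to zero with $W$, uniformly in $\delta$.

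We have $v^2,Q\le W$ and $F^{-2}\le W^{5/2}$. In particular $s\ge cF^2\to\infty$ as $W\to0$. By (4),
$$|y|\le |T|/W+CW^{1/2}.\tag{7}$$
Where $W$ is small, (6) gives $F^2\mathcal Lw\le CF^{-2}$ and $\mathcal L(F^{-4/5})\le0$. Also $F^2\mathcal L(\delta\log s)\le C\delta\le CW/\log s$. Using (6) again, we obtain
$$\frac{F^2\mathcal LW}W\le o(1),\qquad F^2\mathcal L\log F=1+o(1),\qquad|F^3\mathcal Lu_{zzz}|\le CW|T|+CW^{5/2}.\tag{8}$$

**Claim.** *Let $0<\beta\le\frac52$. Suppose that*
$$\Theta_\beta:=(\beta y-v)^2-\beta y^2=\beta(\beta-1)y^2-2\beta vy+v^2$$
*is at most $\frac12$ wherever $W$ is sufficiently small. Then $|T|\le CW^\beta$ on $\Omega$.*

To prove this, let $Z=F|u_{zzz}|\,W^{-\beta}=|T|W^{-\beta}$. Since $T$ is bounded, $Z\to0$ as $s\to\infty$. So $Z$ attains its maximum on $\Omega$, and we may assume that the maximum is positive. If $W$ exceeds a fixed small threshold at the maximum point, then $Z\le C$.

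Otherwise $F$ and $s$ are large, so the point is interior. There $\mathcal L\log Z\le0$ and $(\log Z)_z=0$. The latter says that $F(\log|u_{zzz}|)_z=\beta y-v$. Using $\mathcal L\log|\phi|=\mathcal L\phi/\phi-(\phi_z/\phi)^2$ and (8), we find
$$\begin{aligned}0\ge F^2\mathcal L\log Z&=\frac{F^3\mathcal Lu_{zzz}}T+F^2\mathcal L\log F-\beta\,\frac{F^2\mathcal LW}W-\Theta_\beta\\&\ge\frac12-o(1)-\frac{CW^{5/2}}{|T|}\ \ge\ \frac14-\frac CZ.\end{aligned}$$
So $Z\le4C$, which proves the Claim.

We apply the Claim four times.

1. For $\beta=\frac34$, we have $\Theta_\beta=4v^2-\frac3{16}(y+4v)^2\le4W$. So $|T|\le CW^{3/4}$.
2. By (7), now $vy=o(1)$. Hence $\Theta_1=o(1)$, and $|T|\le CW$.
3. By (7), $y$ is now bounded where $W\le1$. Hence $\Theta_{1+\varepsilon}\le C\varepsilon+o(1)$, and $|T|\le CW^{1+\varepsilon}$ for a small fixed $\varepsilon>0$.
4. By (7), now $y=o(1)$. Hence $\Theta_{5/2}=o(1)$, and $|T|\le CW^{5/2}$.

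Letting $\delta\to0$ completes the proof. ∎

## 4. The equator

From now on $s$ is large. We use the elementary interpolation inequality
$$\lambda^j\sup|\phi^{(j)}|\le C_m\big(\sup|\phi|+\lambda^m\sup|\phi^{(m)}|\big),\qquad0\le j\le m,\tag{9}$$
valid on any interval of length at least $\lambda$.

**Proposition 5.** *We have $\displaystyle\alpha=\frac{1+o(1)}{2\log s}$ and $\displaystyle r^2=2s+(1+o(1))\frac s{\log s}$.*

*Proof.* At the equator, (5) gives
$$(r^2)'=2+2\alpha+O(r^{-2}).\tag{10}$$
So $r^2$ is comparable to $s$. For $|\zeta|\le r/2$, (4) and Proposition 4 give $|w_z|\le C(w+s^{-1})/r$. By Grönwall's inequality and Proposition 4 again,
$$w\le C(\alpha+s^{-1}),\qquad r|u_{zzz}|\le C\mu\qquad\text{for }|\zeta|\le r/2,\tag{11}$$
where $\mu=\alpha^{5/2}+s^{-1}$. By Lemma 2, the function $\phi=ru_{zzz}$ satisfies $|\phi^{(10)}|\le Cr^{-10}$ on this interval. So (9), with $m=10$ and $\lambda=c\mu^{1/10}r$, gives $r^2|u_{zzzz}|\le C\mu^{9/10}$.

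Let $\partial_s+b\,\partial_z$ be the velocity of the equator. Differentiate $u_z=0$ and $u_{zz}=-\alpha$ along it, and use (6) with $v=0$:
$$b\alpha=-u_{zzz}+O(r^{-3}),\qquad-\alpha'=\frac{4\alpha^2}{r^2}-u_{zzzz}+b\,u_{zzz}+O(r^{-4}).$$
The first equation gives
$$|b|\le C\mu/(r\alpha).\tag{12}$$
If $\alpha\ge1/s$, then $\mu\le C\alpha$, and so $r^2|b\,u_{zzz}|\le C\mu$. The second equation becomes the Riccati equation
$$r^2\alpha'=-4\alpha^2+O\big(\alpha^{9/4}+s^{-9/10}\big)\qquad\text{whenever }\alpha\ge1/s.\tag{13}$$
It remains to show that the error term is negligible.

*Step 1: $\alpha\to0$.* Fix a small $\varepsilon>0$. By (13), $\alpha'<0$ whenever $\alpha=\varepsilon$ and $s$ is large. Since $\liminf\alpha=0$, eventually $\alpha<\varepsilon$. So $\alpha\to0$, and (10) gives $r^2\sim2s$.

*Step 2: $\alpha>s^{-2/3}$ for arbitrarily large $s$.* Suppose instead that $\alpha\le s^{-2/3}$ for all large $s$. Let $I_s$ be the arc of the meridian of $\Sigma_s$ on which $u\ge s/2$. We claim that
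$$|u_z|\le Cs^{1/6},\qquad|u_{zz}|\le Cs^{-2/3},\qquad|u_{zzz}|\le Cs^{-3/2}\qquad\text{on }I_s.\tag{14}$$

Let $J\subset I_s$ be the largest arc around the equator on which $w\le s^{-2/5}$. The third bound holds on $J$ by Proposition 4. If $|J|\le s^{5/6}$, the other two follow by integrating from the equator. If $|J|\ge s^{5/6}$, they follow from (9) with $\phi=u$, $m=3$ and $\lambda=s^{5/6}$. In both cases $w=u_z^2/u-u_{zz}\le Cs^{-2/3}<s^{-2/5}$ on $J$. So $J=I_s$, which proves (14).

By (5), (6) and (14), on $I_s$ we have
$$\partial_su>\tfrac12,\qquad a\le Cs^{-5/3},\qquad|\partial_s(u_z)|\le Cs^{-3/2}.$$
Follow two points of $I_s$ along their flow lines to infinity. By the first inequality, they stay in the arcs $I_{s'}$ for $s'\ge s$. By the second, the distance between them stays bounded. Since $u_{zz}\to0$, the difference of their values of $u_z$ tends to zero. By the third inequality, each of these values changes by at most $Cs^{-1/2}$ in total.

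Taking one of the two points to be the equator, we conclude that $|u_z|\le Cs^{-1/2}$ on $I_s$. But $u$ falls from $(1+o(1))s$ to $s/2$ along $I_s$. So $|I_s|\ge cs^{3/2}$, contradicting the length bound in Lemma 2.

*Step 3: integration.* Whenever $\alpha\ge s^{-2/3}$, equation (13) and Step 1 give $s\alpha'/\alpha=o(1)$, so $s^{2/3}\alpha$ is increasing. By Step 2, it follows that $\alpha\ge s^{-2/3}$ for all large $s$. Integrating $s\alpha'/\alpha=o(1)$ gives $\alpha=s^{o(1)}$. The error in (13) is therefore $o(\alpha^2)$, and
$$(1/\alpha)'=(2+o(1))/s.$$
Integrating this, and then (10), proves the proposition. ∎

## 5. The profile and the tips

Put $\rho=r\sqrt\alpha$. By Proposition 5,
$$\rho^2\sim\frac s{\log s},\qquad\frac r{\sqrt\alpha}\sim2\sqrt{s\log s}.$$

**Proposition 6.** *There is a constant $\Lambda\ge4$ such that, for large $s$, on $\Sigma_s\cap\{F\ge\Lambda\rho\}$,*
$$\big|u_z^2-\alpha(r^2-F^2)\big|\le\frac{2\rho}F\,\alpha(r^2-F^2),\tag{15}$$
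$$r^2-F^2=\big(1+O(\rho/F)\big)\,\alpha\zeta^2.\tag{16}$$

*Proof.* Let $J$ be the largest arc around the equator on which $F\ge\Lambda\rho$ and $|u_{zz}+\alpha|\le(\rho/F)^3$. On each side of the equator, use $F$ as the variable. Since $d(u_z^2)/dF=2Fu_{zz}$, on $J$ we have
$$\big|u_z^2-\alpha(r^2-F^2)\big|\le\int_F^r\frac{2\rho^3}{t^2}\,dt=\frac{2\rho}F\,\alpha r(r-F).$$
So (15) holds on $J$. In particular, $u_z^2$ lies between $\frac12$ and $\frac32$ times $\rho^2(1-F^2/r^2)$, and
$$w=2u_z^2/F^2-u_{zz}\le5\rho^2/F^2.$$
Since $r^3\le\rho^5$ for large $s$, we also have $F^{-2}\le(\rho/F)^5$. Proposition 4 now gives
$$|u_{zzz}|\le C\rho^5F^{-6}\qquad\text{on }J.\tag{17}$$
Since $|dz|=F\,|dF|/|u_z|$, it follows that
$$|u_{zz}+\alpha|\le C\rho^4\int_F^r\frac{dt}{t^5\sqrt{1-t^2/r^2}}\le C_1\Big(\frac\rho F\Big)^4,$$
with $C_1$ independent of $\Lambda$. Choose $\Lambda>C_1$. Then $|u_{zz}+\alpha|<(\rho/F)^3$ on $J$, so $J$ is the whole arc $\{F\ge\Lambda\rho\}$. This proves (15).

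By (15), away from the equator $\big|\partial_z\sqrt{r^2-F^2}\big|=(1+O(\rho/F))\sqrt\alpha$. Since $F$ decreases away from the equator, integration gives (16). ∎

### Proof of the Theorem

**The reference point.** Let $q(s)$ be the flow line through the equator of a high level $\Sigma_{s_1}$, and let $\zeta_q(s)=\zeta(q(s))$. As long as $|\zeta_q|\le r/2$, relations (5), (11) and (12) and Proposition 5 give
$$|\zeta_q'|\le|b|+\frac r2\max_{|\zeta|\le r/2}a\le\frac C{\sqrt s\,\log s}.$$
Hence $|\zeta_q|\le C\sqrt s/\log s$, with $C$ independent of $s_1$. If $s_1$ is large, this is less than $r/2$, so it holds for all $s\ge s_1$. Thus $\zeta=z+o(\sqrt s)$.

**Parts (i) and (ii).** Fix $\theta\in(0,\frac12)$. By (16) and Proposition 5, uniformly on $\{F\ge\theta\sqrt{2s}\}$,
$$F^2=2s-\frac{z^2-2s}{2\log s}+o\Big(\frac{z^2+s}{\log s}\Big).\tag{18}$$
By (16), the ends of this arc satisfy $|z|\ge c\sqrt{s\log s}$. So it contains $\{|z|\le L\sqrt s\}$ for large $s$, and taking the square root of (18) gives (i). For $|z|\ge L\sqrt s$, (18) gives
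$$1-\frac2{L^2}-o(1)\le\frac{2\log s}{z^2}\,(2s-F^2)\le1+o(1),$$
which implies (ii).

**The distance to the tips.** On either side of the equator, take the point where $F=\sqrt{\rho r}$. By (16), it has $|\zeta|\sim r/\sqrt\alpha$. By concavity and (15), its distance to the tip is at most $F/|F_z|=F^2/|u_z|\le Cr$. So each tip is at distance $(1+o(1))r/\sqrt\alpha=(2+o(1))\sqrt{s\log s}$ from $q(s)$.

**The geometry at the tips.** Let $s_i\to\infty$, let $p_i$ be a tip of $\Sigma_{s_i}$, and write $\rho_i=\rho(s_i)$. Let $x_i\in\Sigma_{s_i}$ be a point on the same side of the equator with $F=\Lambda\rho_i$. At $x_i$, (15) gives $c\le v^2\le\frac12$. By concavity, the distance from $x_i$ to $p_i$ in $\Sigma_{s_i}$ is at most $C\rho_i$. By Lemma 1 and the Gauss equation,
$$C\rho_i^{-2}\ge R(x_i)\ge2k=2(1-v^2)F^{-2}-O(F^{-4})\ge c\rho_i^{-2}.$$
By (B), a subsequence of $(M,\rho_i^{-2}g,p_i)$ therefore converges to $N\times\mathbb R$, where $N$ is a cylinder or a Bryant soliton of some scale.

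In the rescaled metrics, the functions $(f-s_i)/\rho_i$ have gradients of length $\sqrt{1-R}\to1$ and Hessians $\rho_i^{-1}\mathrm{Ric}\to0$. So they subconverge smoothly to a function with parallel unit gradient. Hence $(\Sigma_{s_i},\rho_i^{-2}\bar g,p_i)$ subconverges smoothly to $(N,p)$ for some point $p$.

By symmetry, the Ricci tensor of $N$ is isotropic at $p$, so $N$ is a Bryant soliton. Also by symmetry, $p$ is a critical point of the scalar curvature $R_N$, so it is the tip. It remains to determine the scale.

Write the metric of $N$ as $dt^2+B(t)^2g_{S^2}$, with potential $\varphi$. The rescaled profiles $F/\rho_i$ solve the Jacobi equation along the meridians from $p_i$, so they converge to $B$ in $C^1_{\rm loc}$. Since $\rho/r\to0$, (15) becomes
$$|(BB')^2-1|\le2/B\qquad\text{where }B>\Lambda .$$
On the Bryant soliton,
$$BB'\varphi'=1-B'^2-BB'',\qquad R_N+\varphi'^2=R_N(p).$$
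As $t\to\infty$, we have $B\to\infty$, while $B'$, $BB''$ and $R_N$ tend to zero [Bry]. So $BB'\to R_N(p)^{-1/2}$, and therefore $R_N(p)=1$.

The sequence $s_i$ was arbitrary. Thus the scalar curvature at each tip, of $M$ or of $\Sigma_s$, is $(1+o(1))\rho^{-2}=(1+o(1))\frac{\log s}s$, and the rescaled level sets converge to the Bryant soliton. This completes the proof. ∎

**Remark (the remainder in (i)).** Suppose that (i) held with remainder $o(s^{-1/2}/\log s)$. On $|z|\le2\sqrt s$, the function $u$ would then agree up to $o(1)$ with a quartic in $z$ with leading coefficient $1/(64s\log^2s)$. Its fourth difference with step $\sqrt s$ would be asymptotic to $\frac38s(\log s)^{-2}$. But (17) shows that this difference is $O(s(\log s)^{-5/2})$.
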